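\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\Hexp}{H^1_{\mathrm{exp}}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
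\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}

\title[Sharp stability thresholds for precessing domain walls]{Sharp stability thresholds for precessing domain walls of the Landau-Lifshitz-Gilbert equation in a nanowire with Dzyaloshinskii-Moriya interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the precessing domain wall of a ferromagnetic nanowire with damping $\alpha>0$, Dzyaloshinskii-Moriya constant $\gamma\in(-1,1)$ and applied field $h(t)e_1$. C\^ote and Ignat proved that it is asymptotically stable in $H^1$ when $h$ is small in $L^\infty$. We remove the smallness assumption. Two explicit thresholds $h_+>h_->1-\gamma^2$ appear.

First, if the upper mean of $|h|$ is at most $h_-$, the wall is exponentially stable in $H^1$ if and only if the upper mean of $h$, in absolute value, is less than $1-\gamma^2$. The constant $h_-$ is optimal: the wall is unstable for some periodic fields of mean zero whose amplitude is arbitrarily close to $h_-$.

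Second, for a constant field of any size, the wall is asymptotically stable under localised perturbations if and only if $|h|\notin(h_-,h_+)$, that is, if and only if it travels at least at the linear spreading speed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and its precessing domain walls}

Let $(e_1,e_2,e_3)$ be the canonical basis of $\R^3$. In the nanowire model of \cite{CI}, a magnetisation $m:\R\to\mathbb S^2$ has energy
\[
E(m)=\frac12\int_\R|\partial_xm|^2+2\gamma\,\partial_xm\cdot(e_1\wedge m)+(1-m_1^2)\,dx ,
\]
where $\gamma\in(-1,1)$ measures the Dzyaloshinskii-Moriya interaction (DMI). We set $\Gamma=\sqrt{1-\gamma^2}$. Given a damping coefficient $\alpha>0$ and an applied field $h\in L^\infty([0,+\infty),\R)$, the dynamics is
\begin{equation}\label{llg}\tag{LLG}
\begin{gathered}
\partial_tm=m\wedge H(m)-\alpha\,m\wedge(m\wedge H(m)),\\
H(m)=\partial_{xx}m+2\gamma\,e_1\wedge\partial_xm-m_2e_2-m_3e_3+h(t)e_1 .
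\end{gathered}
\end{equation}
Each datum of finite energy generates a unique maximal solution, continuous in time with values in the energy space \cite[Theorem 4.1]{CI}.

Denote by $R_\phi$ the rotation of angle $\phi$ about $e_1$. A gauge $g=(y,\phi)\in G=\R^2$ acts by $g.m=R_\phi m(\cdot-y)$, and this action preserves \eqref{llg}. The static domain walls joining $-e_1$ to $e_1$ form the orbit of
\[
w_*(x)=R_{-\gamma x}\big(\tanh(\Gamma x),\sech(\Gamma x),0\big).
\]
For every $h$, the \emph{precessing domain wall} $g_*(t).w_*$ solves \eqref{llg} (see \cite{GRS,CI}), where
\[
g_*=(y_*,\phi_*),\qquad g_*(0)=0,\qquad \dot y_*=-\frac{\alpha h}{\Gamma},\qquad \dot\phi_*=\Big(-1+\frac{\alpha\gamma}\Gamma\Big)h .
\]
The main theorem of C\^ote and Ignat \cite{CI} says that this solution is exponentially stable in $H^1$, up to a gauge, when $\|h\|_{L^\infty}$ is small enough. Our aim is to find out how large $h$ may be.

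We measure perturbations in $H^1$, or in the space $\Hexp$ with norm $\|\cosh(2\Gamma x)u\|_{H^1}$. (Near $w_*$, the $H^1$ distance to $w_*$ is equivalent to the distance $\mathcal H^1$ used in \cite{CI}; see Appendix B there.) We write $\dist(m)=\inf_{g\in G}\|m-g.w_*\|_{H^1}$.

\begin{defi}\label{def:stab}
Given $t_0\ge0$ and $m_0:\R\to\mathbb S^2$, let $m$ be the solution with $m(t_0)=g_*(t_0).m_0$.
\begin{enumerate}
\item Let $Y\in\{H^1,\Hexp\}$ and let $D>0$ be integrable on $[0,+\infty)$. The wall is \emph{stable in $Y$ with rate $D$} if there are $\delta,C>0$ with the following property. For every $t_0\ge0$ and every $m_0$ with $\e:=\|m_0-w_*\|_Y<\delta$, the solution is global forward in time, and there is a Lipschitz gauge $g$ such that $|g(t_0)-g_*(t_0)|\le C\e$ and, for $t\ge t_0$,
\begin{equation}\label{eq:decay}
|\dot g(t)-\dot g_*(t)|+\|m(t)-g(t).w_*\|_{H^1}\le C\e\,D(t-t_0).
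\end{equation}
It is \emph{exponentially stable} if one can take $D(t)=e^{-\sigma t}$ with $\sigma>0$.
\item The wall is \emph{uniformly attracting} if, for some $\delta>0$, the solutions with $\|m_0-w_*\|_{H^1}<\delta$ are global and $\dist(m(t_0+\tau))\to0$ as $\tau\to+\infty$, uniformly in $t_0$ and $m_0$.
\item The wall is \emph{unstable} if there are solutions $m^j$ and times $t_j>0$ such that $m^j(0)\to w_*$ in $H^1$ and $\inf_j\dist(m^j(t_j))>0$.
\end{enumerate}
\end{defi}

Exponential stability in $H^1$ is the conclusion of \cite{CI}; uniformity in $t_0$ is automatic there, since the hypothesis is invariant under time shifts. Integrating \eqref{eq:decay} gives $g_\infty\in G$ such that $|g_\infty|\le C\e$ and
\[
\|m(t)-(g_\infty+g_*(t)).w_*\|_{H^1}\le C\e\Big(D(t-t_0)+\int_{t-t_0}^\infty D\Big).
\]

\subsection{Asymptotic stability in the energy space}

For $f\in L^\infty([0,+\infty))$, define the upper mean
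\begin{equation}\label{def:mean}
\mean f=\lim_{\tau\to+\infty}\ \sup_{t\ge0}\Big|\frac1\tau\int_t^{t+\tau}f\Big| .
\end{equation}
By subadditivity, the limit exists and equals the infimum over $\tau>0$. One has $\mean h\le\mean{|h|}\le\|h\|_{L^\infty}$. If $h$ is periodic, $\mean h$ is the absolute value of its average. Our thresholds are
\[
h_-=\frac{2\sqrt{1+\alpha^2}}{\sqrt{1+\alpha^2}+1}\,\Gamma^2,\qquad
h_+=\frac{2\sqrt{1+\alpha^2}}{\sqrt{1+\alpha^2}-1}\,\Gamma^2,\qquad\text{so that}\quad \Gamma^2<h_-<2\Gamma^2<h_+ .
\]

\begin{thm}[Stability criterion in $H^1$]\label{th:main}
Let $\alpha>0$, $\gamma\in(-1,1)$ and $h\in L^\infty([0,+\infty))$. Assume that $\mean{|h|}\le h_-$, or that $h$ does not change sign. Then the following are equivalent:
\begin{enumerate}
\item[(i)] the precessing domain wall is exponentially stable in $H^1$;
\item[(ii)] it is uniformly attracting;
\item[(iii)] $\mean h<1-\gamma^2$.
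\end{enumerate}
The implications \textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)} hold for every bounded $h$.
\end{thm}

In particular, the conclusion of \cite{CI} holds whenever $\|h\|_{L^\infty}<1-\gamma^2$. It also holds for fields which exceed $1-\gamma^2$ in modulus at all times, and for pulses of any height, provided that the two means are controlled.

Condition (iii) expresses the uniform linear stability of both constant states $\pm e_1$. It is natural to ask whether it is sufficient for every bounded field. It is not, and $h_-$ is exactly where it stops being so.

\begin{thm}[Optimality of $h_-$]\label{th:periodic}
For $h_0,\tau>0$, let $h$ be the $2\tau$-periodic field equal to $h_0$ on $[0,\tau)$ and to $-h_0$ on $[\tau,2\tau)$, so that $\mean h=0$ and $\mean{|h|}=h_0$.
\begin{enumerate}
\item For every $h_0$, the wall is exponentially stable in $H^1$ if $\tau$ is small enough.
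\item For every $h_0\in(h_-,\sqrt{h_-h_+})$ outside a discrete subset of this interval, the wall is unstable if $\tau$ is large enough.
\end{enumerate}
\end{thm}

\subsection{Asymptotic stability under localised perturbations}

For a constant field with $|h|>\Gamma^2$, the wall invades an unstable state. It may still outrun the perturbations that start near it.

\begin{thm}[Localised perturbations]\label{th:loc}
Let $\alpha>0$, $\gamma\in(-1,1)$ and $h\in L^\infty([0,+\infty))$.
\begin{enumerate}
\item If $\mean{|h|}<h_-$, or $\essinf h>h_+$, or $\essinf(-h)>h_+$, then the wall is exponentially stable in $\Hexp$.
\item If $h$ is constant and $|h|\in\{h_-,h_+\}$, then the wall is stable in $\Hexp$ with rate $(1+t)^{-3/2}$.
\item If $h$ is constant and $h_-<|h|<h_+$, then the wall is unstable. Moreover, the perturbations $m^j(0)-w_*$ can be chosen with support in any prescribed open interval, and tending to $0$ in $\mathcal C^\infty$.
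\end{enumerate}
Hence, for a constant field, the wall is stable under localised perturbations if and only if
\begin{equation}\label{eq:speed}
\alpha^2h^2\ge4(1+\alpha^2)\,\Gamma^2\,(|h|-\Gamma^2).
\end{equation}
\end{thm}

For $|h|>\Gamma^2$, \eqref{eq:speed} says that the speed $\alpha|h|/\Gamma$ of the wall is at least the linear spreading speed $2\sqrt{(1+\alpha^2)(|h|-\Gamma^2)}$ of the unstable state.

\subsection{Comments}

When $\gamma=0$, the stability of the static wall is due to Carbou and Labb\'e \cite{CL}, and Jizzini \cite{Jiz} obtained the optimal threshold for constant fields in the energy space. For time-dependent fields, Gou, Goussev, Robbins and Slastikov \cite{GGRS} proved linear stability when $|h|<1/2$, and predicted instability when $|h|>1$. The nonlinear theorem of \cite{CI} allows DMI and time-dependent fields, under a smallness assumption. C\^ote and Ferriere \cite{CF} extended it to pairs of walls.

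Constant fields above the anisotropy, with $\gamma=0$, were studied by Goussev, Robbins, Slastikov and Vasylkevych \cite{GRSV} and by Rademacher and Siemer \cite{RS}. These works compute the linear spreading speed and compare it with the speed of the wall, so the values $h_\pm$ are not new. The analysis of \cite{RS} in this regime rests on the essential and absolute spectrum, and on numerics for the point spectrum. Theorem \ref{th:loc} settles nonlinear stability and instability for all constant fields, thresholds included. For large fields, \cite{RS} finds numerically that steep data select another front, and reports unstable point spectrum. Our perturbations decay faster than the tail of the wall, so they do not produce steep data. In the weighted space used in Section \ref{sec:loc}, there is no unstable spectrum when $|h|>h_+$. To our knowledge, the role of $h_-$ for time-dependent fields in the unweighted energy space had not been observed.

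\medskip

Our method differs from the energy expansion of \cite{CI}. We follow the defect in the first order equation satisfied by the walls. It solves a scalar parabolic equation with no neutral mode, up to terms which vanish on all walls. In the undamped case without field, this defect was used by Li, Wang and Zhao \cite{LWZ}. Stereographic coordinates in the frame of the wall appear there and in the work of Ibrahim, Melcher and Shimizu \cite{IMS}. At the linear level, the transformation is the classical Darboux factorisation of the P\"oschl-Teller operator.

The stability part of Theorem \ref{th:main} comes from a \emph{bounded} weight depending on $t$ and $x$, which we build as a subsolution of a Hamilton-Jacobi inequality. Weighted energy estimates of this type go back to Sattinger \cite{Sat} and Davies \cite{Dav}. The decay $t^{-3/2}$ at the thresholds is the one found by Gallay \cite{Gal} for critical fronts, and we obtain it by a resolvent expansion in the spirit of \cite{FH,AS}. The passage from linear to nonlinear instability adapts a standard argument, see \cite[Section 5.1]{Hen}. In Theorem \ref{th:periodic}, a perturbation is amplified ahead of the wall during each half-period, and we show that a fraction of it, only polynomially small in $\tau$, survives each reversal of the field.

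For an arbitrary bounded field, Corollary \ref{cor:lin} reduces exponential stability in $H^1$ to that of an explicit scalar linear equation. We do not have a closed-form criterion for sign-changing fields with $\mean{|h|}>h_-$. Theorem \ref{th:periodic} shows that none exists in terms of $\mean h$, $\mean{|h|}$ and $\|h\|_{L^\infty}$ alone.

\medskip

Section \ref{sec:red} derives the scalar equation, and Section \ref{sec:nl} turns linear bounds into nonlinear stability or instability. Theorems \ref{th:main}, \ref{th:loc} and \ref{th:periodic} are then proved in Sections \ref{sec:main}, \ref{sec:loc} and \ref{sec:per} respectively. Two routine parabolic lemmas are placed in the Appendix.

\section{Reduction to a scalar equation}\label{sec:red}

\subsection{Normalisation and notation}

As in \cite{CI}, a rotation removes the DMI. Write $m(t,x)=R_{-\gamma x}M(\Gamma^2t,\Gamma x)$. Then
\[
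H(m)=\Gamma^2R_{-\gamma x}\big(\partial_{xx}M-M_2e_2-M_3e_3+\Gamma^{-2}he_1\big),
\]
so $M$ solves \eqref{llg} with $\gamma=0$ and field $\Gamma^{-2}h(\Gamma^{-2}t)$. A gauge $(y,\phi)$ becomes $(\Gamma y,\phi+\gamma y)$, precessing walls correspond to precessing walls, and all our norms are changed into equivalent ones. \emph{From now on, $\gamma=0$ and $\Gamma=1$.} The symmetry $m(x)\mapsto(-m_1,m_2,-m_3)(-x)$ fixes $w_*$ and changes $h$ into $-h$.

We set
\[
a=\alpha+i,\qquad \kappa=1+\alpha^{-2},\qquad \eta_\pm=1\pm|a|^{-1},\qquad S=\sech x,\qquad T=\tanh x,\qquad A=\partial_x+T .
\]
Then $0<\eta_-<1<\eta_+<2$, and
\begin{equation}\label{eq:const}
h_\pm=2\kappa\eta_\pm,\qquad h_-+h_+=h_-h_+=4\kappa,\qquad \kappa\eta_\pm^2-1=(\eta_\pm-1)h_\pm .
\end{equation}
For $l,r\in\R$, we use the weights and spaces
\[
\rho_{l,r}=(1+e^{-x})^l(1+e^x)^r,\qquad X_{l,r}=\{v:\R\to\C\ :\ \rho_{l,r}v\in L^2\}.
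\]
Constants $C$ may depend on $\alpha$, on $\|h\|_{L^\infty}$ and on the exponents of the weights.

\subsection{The equation of the defect}

Complete $w_*=(T,S,0)$ into a direct orthonormal frame with $n_*=(-S,T,0)$ and $p_*=e_3$. We look for solutions of the form
\begin{equation}\label{def:zeta}
m=g_*(t).\tilde m,\qquad \tilde m=\frac{(1-|\zeta|^2)w_*+2(\re\zeta)n_*+2(\im\zeta)p_*}{1+|\zeta|^2},\qquad \zeta(t,x)\in\C .
\end{equation}
Every $\tilde m$ close to $w_*$ in $H^1$ has this form, and $\|\rho_{l,r}(\tilde m-w_*)\|_{H^1}$ is then comparable to $\|\rho_{l,r}\zeta\|_{H^1}$. The \emph{defect} is
\[
Q=A\zeta-S\zeta^2 .
\]

\begin{lem}\label{lem:eq}
Under \eqref{def:zeta}, equation \eqref{llg} is equivalent to
\begin{equation}\label{eq:zeta}
\partial_t\zeta=\big(a(\partial_x-T)-\alpha h\big)Q+a\beta Q,\qquad \beta=\frac{2\bar\zeta\,(S+T\zeta-\partial_x\zeta)}{1+|\zeta|^2}.
\end{equation}
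It implies
\begin{equation}\label{eq:Q}
\partial_tQ=\cL_hQ+\partial_xF_1+F_0,\qquad \cL_h=a(\partial_{xx}-1)-\alpha h(\partial_x+T),
\end{equation}
where, at every point at which $|\zeta|\le1$,
\begin{equation}\label{est:F}
|F_0|+|F_1|\le C(|\zeta|+|\partial_x\zeta|)\,|Q| .
\end{equation}
Moreover,
\begin{equation}\label{eq:bog}
|\partial_x\tilde m-e_1+\tilde m_1\tilde m|=\frac{2|Q|}{1+|\zeta|^2}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1. Stereographic projection.} In the coordinate $\omega=(m_2+im_3)/(1+m_1)$, the operator $m\wedge$ is multiplication by $i$ on tangent vectors, and $e_1-m_1m$ becomes $-\omega$. Equation \eqref{llg} takes the classical form (see \cite{LN})
\[
\partial_t\omega=a\Big(\partial_{xx}\omega-\frac{2\bar\omega(\partial_x\omega)^2}{1+|\omega|^2}-\frac{1-|\omega|^2}{1+|\omega|^2}\,\omega-h\omega\Big).
\]
Replacing $m$ by $\tilde m$ adds $\dot y_*\partial_x\omega-i\dot\phi_*\omega=-\alpha h\partial_x\omega+ih\omega$ to the right-hand side. From now on $\omega$ is the coordinate of $\tilde m$, and $\Omega=\partial_x\omega+\omega$. We obtain
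\begin{equation}\label{eq:omega}
\partial_t\omega=a\Big(\partial_x\Omega-\Omega+\frac{2\bar\omega}{1+|\omega|^2}(2\omega-\Omega)\Omega\Big)-\alpha h\Omega .
\end{equation}

\step{Step 2. Change of frame.} The coordinate of $w_*$ is $\omega_*=e^{-x}$, and \eqref{def:zeta} means that $\omega=(\zeta+\omega_*)/(1-\omega_*\zeta)$. With $J=(1+\omega_*^2)/(1-\omega_*\zeta)^2$, we compute
\begin{gather*}
\partial_t\omega=J\partial_t\zeta,\qquad \Omega=JQ,\qquad 2\omega-\Omega=J(S+T\zeta-\partial_x\zeta),\qquad |J|=\frac{1+|\omega|^2}{1+|\zeta|^2},\\
\frac{2\bar\omega J}{1+|\omega|^2}=\frac{2\omega_*}{1-\omega_*\zeta}+\frac{2\bar\zeta}{1+|\zeta|^2},\qquad
\frac{\partial_xJ}J=T-1+\frac{2\omega_*(\partial_x\zeta-\zeta)}{1-\omega_*\zeta}.
\end{gather*}
Since $1-T=\omega_*S$,
\[
\frac{\partial_xJ}J-1+\frac{2\omega_*(S+T\zeta-\partial_x\zeta)}{1-\omega_*\zeta}=T-2+2\omega_*S=-T .
\]
Dividing \eqref{eq:omega} by $J$ therefore gives \eqref{eq:zeta}. The left-hand side of \eqref{eq:bog} is $2|\Omega|/(1+|\omega|^2)$, which gives \eqref{eq:bog}. These are algebraic identities in $\zeta$ and its derivatives at one point, so they extend by continuity to the case $\omega_*\zeta=1$.

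\step{Step 3. Equation on $Q$.} We have $\partial_tQ=(A-2S\zeta)\partial_t\zeta$ and $A(\partial_x-T)=\partial_{xx}-1$. This yields \eqref{eq:Q} with
\[
F_1=a(\beta-2S\zeta)Q,\qquad F_0=\big(aT\beta+2a\,\partial_x(S\zeta)+2S\zeta(aT+\alpha h-a\beta)\big)Q ,
\]
and \eqref{est:F} follows.
\end{proof}

Equation \eqref{eq:zeta} is semilinear, and Lemma \ref{lem:lwp} solves it in $H^1$. By uniqueness, \eqref{def:zeta} then gives the solution of \eqref{llg}.

\subsection{Recovering the magnetisation from the defect}

Let $I(\zeta)=\int_\R S\zeta\,dx$.

\begin{lem}\label{lem:A}
The operator $A:H^1\to L^2$ has a bounded right inverse, denoted by $A^{-1}$. For $0\le d\le\frac12$ and $\xi\in H^1$,
\begin{equation}\label{est:A}
\|\rho_{d,0}\xi\|_{H^1}\le C\big(\|A\xi\|_{X_{d,0}}+|I(\xi)|\big).
\end{equation}
\end{lem}

\begin{proof}
Set $A^{-1}v(x)=S(x)\int_0^x\cosh(x')v(x')\,dx'$. Its kernel is bounded by $2e^{-|x-x'|}$, so $A^{-1}$ is bounded on $X_{d,0}$ by Young's inequality. We have $\xi=\xi(0)S+A^{-1}A\xi$, and applying $I$ bounds $\xi(0)$. Finally, $\partial_x\xi=A\xi-T\xi$.
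\end{proof}

\begin{lem}\label{lem:gauge}
If $\|\zeta\|_{L^\infty}\le1$, then $\|Q\|_{L^2}\le C\dist(\tilde m)$. Conversely, there are $\delta_1>0$ and a smooth map $\mathsf g$ from a neighbourhood of $0\in\C$ to $G$, with $\mathsf g(0)=0$, such that $\|\zeta\|_{H^1}\le\delta_1$ implies
\[
\|\tilde m-\mathsf g(I(\zeta)).w_*\|_{H^1}\le C\|Q\|_{L^2}.
\]
\end{lem}

\begin{proof}
The map $m\mapsto\partial_xm-e_1+m_1m$ vanishes on the orbit of $w_*$, and is Lipschitz from the $H^1$ distance to $L^2$ on $\mathbb S^2$-valued maps. With \eqref{eq:bog}, this proves the first claim.

For $c=y+i\phi$ small, the wall $(y,\phi).w_*$ corresponds to $\zeta_c=(e^c-1)\omega_*/(1+e^c\omega_*^2)$, whose defect is zero. The map $c\mapsto\zeta_c\in H^1$ is holomorphic, with derivative $S/2$ at $0$, and $I(S/2)=1$. Hence $c\mapsto I(\zeta_c)$ has a local inverse, which defines $\mathsf g$. Choose $c$ with $I(\zeta_c)=I(\zeta)$, and let $\xi=\zeta-\zeta_c$. Then $I(\xi)=0$ and $A\xi=Q+S(\zeta+\zeta_c)\xi$. For $\delta_1$ small, \eqref{est:A} gives $\|\xi\|_{H^1}\le C\|Q\|_{L^2}$.
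\end{proof}

\section{From linear estimates to nonlinear stability and instability}\label{sec:nl}

Let $U(t,s)$, $t\ge s\ge0$, be the propagator of
\begin{equation}\label{eq:lin}
\partial_tv=\cL_{h(t)}v=a(\partial_{xx}-1)v-\alpha h(t)(\partial_x+\tanh x)v .
\end{equation}
It acts on every $X_{l,r}$, see Lemma \ref{lem:smooth}. Set $D_\Lambda(t)=(1+t)^{-3/2}e^{\Lambda t}$. Throughout this section we fix $l,r\ge0$ and $0\le d\le\min(l,\frac12)$, we write
\[
X=X_{l,r},\qquad \hat X=X_{l+d,r},\qquad \hat\rho=\rho_{l+d,r},
\]
and we assume that, for some $M>0$ and $\Lambda\in\R$,
\begin{equation}\label{hyp}
\|U(t,s)\|_{\hat X\to X}\le MD_\Lambda(t-s)\qquad\text{for all }t\ge s\ge0 .
\end{equation}
Constants may now also depend on $M$ and $\Lambda$. A bound $Ce^{\Lambda'(t-s)}$ implies \eqref{hyp} for every $\Lambda>\Lambda'$.

\begin{lem}\label{lem:duh}
Up to decreasing $\delta_1$, the following holds. Let $\zeta$ solve \eqref{eq:zeta} with datum $\zeta_0$, where $\hat\rho\zeta_0\in H^1$. Set $n(t)=\|Q(t)\|_X$ and $z(t)=\|\rho_{d,0}\zeta(t)\|_{H^1}$. As long as $\|\zeta\|_{H^1}\le\delta_1$,
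\begin{gather}
\Big|\frac d{dt}I(\zeta)\Big|\le Cn(t),\qquad z(t)\le C\Big(\|\zeta_0\|_{H^1}+n(t)+\int_0^tn\Big),\label{est:z}\\
\begin{split}
\|Q(t)-U(t,0)A\zeta_0\|_X\le{}&CD_\Lambda(t)\|\hat\rho\zeta_0\|_{H^1}^2\\
&+C\int_0^t\big(1+(t-s)^{-3/4}\big)D_\Lambda(t-s)\,z(s)n(s)\,ds .
\end{split}\label{est:duh}
\end{gather}
\end{lem}

\begin{proof}
By Lemma \ref{lem:lwp}, $n$ and $z$ are finite and continuous. As $AS=0$, equation \eqref{eq:zeta} gives $\frac d{dt}I(\zeta)=\int S(a\beta-\alpha h)Q\,dx$, whence the first bound. For the second, apply \eqref{est:A} to $A\zeta=Q+S\zeta^2$. The term $S\zeta^2$ contributes at most $C\delta_1z$, which is absorbed, and $\|Q\|_{X_{d,0}}\le n$.

Since $\hat\rho=\rho_{d,0}\,\rho_{l,r}$, estimate \eqref{est:F} and the Cauchy-Schwarz inequality give
\[
\|\hat\rho F_0\|_{L^1}+\|\hat\rho F_1\|_{L^1}\le Czn .
\]
Write Duhamel's formula for \eqref{eq:Q}, with $Q(0)=A\zeta_0-S\zeta_0^2$. To bound $U(t,s)(\partial_xF_1+F_0)$, use Lemma \ref{lem:smooth} on $[s,\min(s+1,t)]$, and \eqref{hyp} on the remaining interval. This proves \eqref{est:duh}.
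\end{proof}

\begin{prop}[Stability]\label{prop:stab}
Assume \eqref{hyp} with $\Lambda\le0$. Then the wall is stable with rate $D_\Lambda$, in $H^1$ if $l=r=0$, and in $\Hexp$ if $l+d\le2$ and $r\le2$.
\end{prop}

\begin{proof}
Hypothesis \eqref{hyp} is invariant under forward time shifts, so we may take $t_0=0$. In both cases, $\e=\|\hat\rho\zeta_0\|_{H^1}$ is controlled by the norm of $m_0-w_*$. For $\e\le1$, the linear term and the first term on the right of \eqref{est:duh} are together bounded by $C_0\e D_\Lambda(t)$.

Consider the maximal interval on which $\|\zeta\|_{H^1}\le\delta_1$ and $n\le2C_0\e D_\Lambda$. Since $D_\Lambda$ is bounded and integrable, \eqref{est:z} gives $z\le C\e$ there. Splitting the integral at $t/2$ shows that
\[
\int_0^t\big(1+(t-s)^{-3/4}\big)D_\Lambda(t-s)D_\Lambda(s)\,ds\le CD_\Lambda(t).
\]
Thus $n\le(C_0\e+C\e^2)D_\Lambda$. For $\e$ small, both bootstrap bounds are strictly improved, so they hold for all $t\ge0$. The gauge $g=g_*+\mathsf g(I(\zeta))$ satisfies \eqref{eq:decay}, by Lemma \ref{lem:gauge} and the first bound in \eqref{est:z}. Also $|g(0)|\le C\e$.
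\end{proof}

\begin{prop}[Instability]\label{prop:inst}
Assume \eqref{hyp} with $\Lambda>0$. Suppose that there are $t_j\to+\infty$, functions $\xi_j$ and $M'>0$ such that, with $E_j(t)=e^{-\frac23\Lambda(t_j-t)}$,
\[
\|\hat\rho\xi_j\|_{H^1}\le M'E_j(0),\qquad \|U(t,0)A\xi_j\|_X\le M'E_j(t)\ \text{ on }[0,t_j],\qquad \|U(t_j,0)A\xi_j\|_{L^2}=1 .
\]
Then the wall is unstable, along the data $\zeta_0=\delta\xi_j$ for a fixed $\delta>0$.
\end{prop}

\begin{proof}
Consider the maximal subinterval of $[0,t_j]$ starting at $0$ on which $\|\zeta\|_{H^1}\le\delta_1$ and $n\le2M'\delta E_j$. There, \eqref{est:z} gives $z\le C\delta E_j$. As $E_j(s)^2=E_j(t)^2e^{-\frac43\Lambda(t-s)}$ and $D_\Lambda(t)\le e^{\Lambda t}$, estimate \eqref{est:duh} yields
\[
\|Q(t)-\delta U(t,0)A\xi_j\|_X\le C\delta^2E_j(t)^2 ,
\]
with $C$ independent of $j$ and $\delta$. For $\delta$ small, the bootstrap closes up to $t_j$, and $\|Q(t_j)\|_{L^2}\ge\delta/2$. By Lemma \ref{lem:gauge}, $\dist(m(t_j))\ge\delta/C$. On the other hand, $\delta\xi_j\to0$ in $H^1$.
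\end{proof}

\begin{cor}\label{cor:lin}
Let $h$ be any bounded field. The wall is exponentially stable in $H^1$ if and only if $\|U(t,s)\|_{L^2\to L^2}\le Ce^{-\sigma(t-s)}$ for some $C,\sigma>0$ and all $t\ge s\ge0$.
\end{cor}

\begin{proof}
Sufficiency is Proposition \ref{prop:stab}. For necessity, we may take $s=0$. With $l=r=d=0$, \eqref{hyp} holds for some $\Lambda$, by Lemma \ref{lem:smooth}. Fix $t$ and $v\in L^2$, take $\zeta_0=\delta A^{-1}v$, and let $\delta\to0$. By Lemma \ref{lem:lwp}, $\zeta=O(\delta)$ in $H^1$ on $[0,t]$, so \eqref{est:duh} gives $Q(t)=\delta U(t,0)v+O(\delta^2)$. Lemma \ref{lem:gauge} and \eqref{eq:decay} give $\|Q(t)\|_{L^2}\le Ce^{-\sigma t}\delta\|v\|_{L^2}$. Divide by $\delta$ and pass to the limit.
\end{proof}

\section{Time-dependent fields. Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{Weighted energy estimates}

For a real Lipschitz function $\psi(t,x)$, define
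\[
\cH[\psi]=\partial_t\psi+\alpha\big(\kappa(\partial_x\psi)^2+h\,\partial_x\psi-1-hT\big).
\]

\begin{lem}\label{lem:energy}
If $\cH[\psi]\le\Lambda$ almost everywhere, then $\|e^{\psi(t)}U(t,s)v\|_{L^2}\le e^{\Lambda(t-s)}\|e^{\psi(s)}v\|_{L^2}$.
\end{lem}

\begin{proof}
By density we may take a smooth compactly supported datum. The solution $v$ of \eqref{eq:lin} then belongs to all the weighted spaces, and
\[
\frac12\frac d{dt}\int e^{2\psi}|v|^2=\int e^{2\psi}\Big[\big(\partial_t\psi+\alpha h\partial_x\psi-\alpha-\alpha hT\big)|v|^2-\alpha|\partial_xv|^2-2\,\partial_x\psi\re(a\,\bar v\,\partial_xv)\Big].
\]
As $|a|^2/\alpha=\alpha\kappa$, the last two terms in the bracket add up to at most $\alpha\kappa(\partial_x\psi)^2|v|^2$.
\end{proof}

\begin{prop}\label{prop:weight}
Assume that $\mean{|h|}\le h_-$.
\begin{enumerate}
\item If $\mean h<h_-$, then $\|U(t,s)\|\le Ce^{-\sigma(t-s)}$ on $X_{\eta_-,\eta_-}$, for some $C,\sigma>0$.
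\item If $\mean h<1$, the same holds on $L^2$.
\end{enumerate}
\end{prop}

\begin{proof}
For a bounded function $f$ and $\tau>0$, set
\[
f^\tau(t)=\frac1\tau\int_t^{t+\tau}f,\qquad B^\tau f(t)=-\frac1\tau\int_t^{t+\tau}(t+\tau-t')f(t')\,dt'.
\]
Then $B^\tau f$ is bounded and Lipschitz, with derivative $f-f^\tau$. Fix $\tau$ such that $\theta=\|h^\tau\|_{L^\infty}$ satisfies $\theta<h_-$ in case (1), and $\theta<1$ in case (2). Let $b=B^\tau h$, $\eta=\eta_-$ and $c_0=\alpha(1-\eta)>0$.

\step{Step 1. A growing weight.} For $\e\in(0,c_0)$ and $\tau'>0$, let
\[
\psi_1=\eta\log\cosh x+\e\,b(t)T-(c_0-\e)B^{\tau'}|h|(t).
\]
Then $\partial_x\psi_1=\eta T+\e bS^2$. By \eqref{eq:const}, $\alpha(\kappa\eta^2T^2-1)=-\alpha\kappa\eta^2S^2-c_0h_-$. Therefore
\[
\cH[\psi_1]=-(c_0-\e)(|h|+hT)+(c_0-\e)|h|^{\tau'}-\e h^\tau T-c_0h_--\big(\alpha\kappa\eta^2+O(\e)\big)S^2,
\]
where $O(\e)$ does not depend on $\tau'$. Fix $\e$ so small that the last term is nonpositive. Since $|h|+hT\ge0$,
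\[
\cH[\psi_1]\le(c_0-\e)\big(|h|^{\tau'}-h_-\big)-\e(h_--\theta).
\]
As $\mean{|h|}\le h_-$, we can choose $\tau'$ so large that $\cH[\psi_1]\le-\frac\e2(h_--\theta)$. The weight $e^{\psi_1}$ is comparable to $\rho_{\eta,\eta}$, uniformly in $t$. Lemma \ref{lem:energy} gives (1).

\step{Step 2. Truncation.} Assume now that $\theta<1$. For a constant $N$, let $\psi_2=N+\alpha b(t)T$. Then
\begin{equation}\label{eq:psi2}
\cH[\psi_2]=\alpha\big(-1-h^\tau T+\alpha hbS^2+\kappa\alpha^2b^2S^4\big)\le-\alpha(1-\theta)+CS^2,
\end{equation}
with $C$ independent of $N$. On the set $\{\psi_2\le\psi_1\}$, we have $\eta\log\cosh x\ge N-C$. So for $N$ large, $\cH[\psi_2]\le-\frac\alpha2(1-\theta)$ on this set.

The function $\psi=\min(\psi_1,\psi_2)$ is Lipschitz and \emph{bounded}. At almost every point, its gradient is that of a function realising the minimum. Hence $\cH[\psi]$ is bounded above by a negative constant, and Lemma \ref{lem:energy} gives (2).
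\end{proof}

\begin{nb}
The weight $\psi=-\alpha B^\tau|h|$ satisfies $\cH[\psi]\le\alpha(|h|^\tau-1)$. In the original variables, if $\mean{|h|}<\Gamma^2$, then \eqref{eq:decay} holds in $H^1$ with $D(t)=e^{-\sigma t}$ for every $\sigma<\alpha(\Gamma^2-\mean{|h|})$.
\end{nb}

\subsection{Proof of Theorem \ref{th:main}}

Assume (iii). If $h$ does not change sign, then $\mean{|h|}=\mean h<1<h_-$. So $\mean{|h|}\le h_-$ under either hypothesis, and (i) follows from Proposition \ref{prop:weight} and Corollary \ref{cor:lin}. Clearly (i) implies (ii).

It remains to show that (ii) fails for every bounded $h$ with $\mean h\ge1$. Fix $\tau>0$ and a small $\delta>0$. Since \eqref{def:mean} is an infimum, there is $t_0$ with $|\int_{t_0}^{t_0+\tau}h|\ge\tau-1$. After a time shift and a symmetry, we may assume that $t_0=0$ and $\int_0^\tau h\ge\tau-1$. Take $\chi\in\mathcal C_c^\infty((-2,-1))$ with $\|\chi\|_{L^2}=1$, and set
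\[
\xi_L(t,x)=\frac\delta{\sqrt L}\,\chi\Big(\frac xL\Big)\exp\int_0^t(\alpha h(t')-a)\,dt' .
\]
Let $L\to+\infty$. The functions $\xi_L$ are bounded in the space $\cW_\tau$ of the Appendix. Uniformly on $[0,\tau]$, we have $\|\xi_L\|_{W^{1,\infty}}+\|\partial_x\xi_L\|_{H^1}\to0$, and $T\to-1$ on the support of $\xi_L$. Hence $\xi_L$ solves \eqref{eq:zeta} up to an error tending to $0$ in $L^2([0,\tau]\times\R)$.

By Lemma \ref{lem:lwp}, the solution $\zeta$ with datum $\xi_L(0)$ exists on $[0,\tau]$ for $L$ large, and $\|\zeta(\tau)-\xi_L(\tau)\|_{H^1}\to0$. Consequently
\[
\|\zeta(0)\|_{H^1}\to\delta,\qquad \|\zeta(\tau)\|_{L^\infty}\to0,\qquad \liminf_{L\to+\infty}\|Q(\tau)\|_{L^2}\ge\delta e^{-\alpha}.
\]
By Lemma \ref{lem:gauge}, $\dist(m(\tau))\ge\delta/C$ for $L$ large, where $C$ does not depend on $\tau$. Since $\tau$ is arbitrary and $\delta$ is arbitrarily small, the wall is not uniformly attracting. \qed

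\section{Localised perturbations. Proof of Theorem \ref{th:loc}}\label{sec:loc}

\subsection{Exponential stability}

If $\mean{|h|}<h_-$, we apply Proposition \ref{prop:weight} (1), and then Proposition \ref{prop:stab} with $l=r=\eta_-$ and $d=0$.

If $\essinf h>h_+$, take $\psi=\eta_+\max(-x,0)$. For $x>0$, we have $\cH[\psi]\le-\alpha$. For $x<0$, by \eqref{eq:const},
\[
\cH[\psi]\le\alpha\big(\kappa\eta_+^2-1-(\eta_+-1)h\big)=-\alpha(\eta_+-1)(h-h_+).
\]
So $U$ decays exponentially on $X_{\eta_+,0}$, and Proposition \ref{prop:stab} applies because $\eta_+<2$. The case $\essinf(-h)>h_+$ is symmetric. This proves Theorem \ref{th:loc} (1).

\subsection{Linear asymptotics for a constant field}

Let $h\in[h_-,h_+]$ be constant, and write $\cL=\cL_h$. Let $\cL^0$ be the operator obtained from $\cL$ on replacing $T$ by $1$. Set
\[
\mu=\frac{\alpha h}{2a},\qquad \eta=\re\mu=\frac h{2\kappa}\in(0,2),\qquad \lambda_*=\alpha h-a-a\mu^2 .
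\]
By \eqref{eq:const},
\begin{equation}\label{def:Lambda}
\Lambda_*:=\re\lambda_*=\alpha(h-1-\kappa\eta^2)=\frac\alpha{4\kappa}(h-h_-)(h_+-h)\ge0 .
\end{equation}
Let $f$ be the solution of
\begin{equation}\label{def:f}
f''=2\mu(1+T)f,\qquad f(x)\sim e^{-2\sqrt\mu\,x}\quad\text{as }x\to+\infty .
\end{equation}
It grows at most linearly at $-\infty$. We set $\Phi=e^{\mu x}f$ and $\tilde\Phi=e^{-\mu x}f$.

\begin{prop}\label{prop:asym}
Let $0<\e<\eta$ and $r\ge0$, with $r+\eta\le2$ and $\sigma:=\alpha\kappa\big(4\eta-(r+\eta)^2\big)>0$. Then
\begin{equation}\label{est:L0}
\|e^{t\cL^0}\|_{X_{\eta-\e,r}\to X_{\eta-\e,r}}\le e^{(\Lambda_*-\sigma)t}.
\end{equation}
Moreover, there is a constant $c_*\neq0$ such that, as $t\to+\infty$,
\begin{equation}\label{eq:asym}
t^{3/2}e^{-\lambda_*t}\big(e^{t\cL}-e^{t\cL^0}\big)\longrightarrow\Pi,\qquad \Pi v=c_*\,\Phi\int_\R\tilde\Phi v\,dx,
\end{equation}
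in the norm of operators from $X_{\eta+\e,0}$ to $X_{\eta-\e,r}$.
\end{prop}

\begin{proof}
\emph{Step 1. Conjugation.} Multiplication by $e^{\mu x}$ is an isometry from $X_{l',r'}$ onto $X_{l'+\eta,r'-\eta}$, for all $l',r'$. We have $e^{-\mu x}\cL e^{\mu x}=\lambda_*+K$ and $e^{-\mu x}\cL^0e^{\mu x}=\lambda_*+K^0$, where
\[
K=a\partial_{xx}-\alpha h(1+T),\qquad K^0=a\partial_{xx}-2\alpha h .
\]
The logarithmic derivative of $\rho_{-\e,r+\eta}$ is bounded by $r+\eta$, and $2\alpha h=4\alpha\kappa\eta$. The computation of Lemma \ref{lem:energy} thus gives $\|e^{tK^0}\|\le e^{-\sigma t}$ on $X_{-\e,r+\eta}$, which is \eqref{est:L0}.

The numerical range of $-K$ in $L^2$ lies in the sector $\{0\le\arg\le\arg a\}$. Fix $\vartheta\in(\frac\pi2,\pi-\arg a)$. Then $K$ generates an analytic contraction semigroup on $L^2$, and $\|(\lambda-K)^{-1}\|\le C/|\lambda|$ for $|\arg\lambda|\le\vartheta$. For such $\lambda$, we write $\lambda=ak^2$ with $\re k>0$.

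\step{Step 2. The resolvent near $0$.} The equation $Ku=\lambda u$ reads
\[
u''=\big(k^2+2\mu(1+T)\big)u .
\]
The potential converges to its limits at $\pm\infty$ like $e^{-2|x|}$. For $k$ in a small disc of $\C$ centred at $0$, the usual Volterra equations therefore give solutions $u_k$ and $f_k$, holomorphic in $k$, such that
\[
u_k\sim e^{kx}\ \text{ at }-\infty,\qquad f_k\sim e^{-\nu x}\ \text{ at }+\infty,\qquad \nu=\sqrt{k^2+4\mu}.
\]
We have $f_{-k}=f_k$ and $f_0=f$. If the disc is small enough, $\re\nu$ is bounded below by a positive constant, and Gronwall's lemma gives
\begin{equation}\label{est:jost}
|u_k|+|f_k|\le Ce^{\e|x|/2}\quad(x\le0),\qquad |u_k|\le Ce^{x\re\nu},\quad|f_k|\le Ce^{-x\re\nu}\quad(x\ge0).
\end{equation}

Let $W(k)=u_k'f_k-u_kf_k'$. We claim that $W(0)\ne0$. Otherwise $f$ is a multiple of $u_0$, so $f$ is bounded and $f'$ decays exponentially at both ends. Multiplying \eqref{def:f} by $\bar f$ gives $\int|f'|^2+2\mu\int(1+T)|f|^2=0$, which is impossible as $\re\mu>0$.

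For $k$ small, consider the kernel
\[
G_k(x,x')=\frac{u_k(\min(x,x'))\,f_k(\max(x,x'))}{aW(k)} .
\]
When $\lambda=ak^2$ is as in Step 1, it is the kernel of $(\lambda-K)^{-1}$. By \eqref{est:jost}, $k\mapsto G_k$ is holomorphic near $0$ with values in the bounded operators from $X_{\e,0}$ to $X_{-\e,0}$. Indeed, on $\{x,x'\ge0\}$ the kernel is dominated by an integrable convolution kernel, and the rest is Hilbert-Schmidt between these spaces.

The solution $u_k/W(k)-u_{-k}/W(-k)$ has zero Wronskian with $f_k$, so it is a multiple of $f_k$. The factor is found by taking the Wronskian with $u_k$ and using $u_k'u_{-k}-u_ku_{-k}'=2k$. This gives
\[
G_k-G_{-k}=-\frac{2k\,f_k\otimes f_k}{aW(k)W(-k)},\qquad\text{hence}\qquad G_k=G_0-\frac{k\,f\otimes f}{aW(0)^2}+O(|k|^2),
\]
where $(f\otimes f)u=f\int fu$.

\step{Step 3. Asymptotics of $e^{tK}$.} The last expansion holds for $(\lambda-K)^{-1}$, with a remainder $O(|\lambda|)$, on the whole of the two rays $\arg\lambda=\pm\vartheta$. For small $\lambda$ this is Step 2, and elsewhere it follows from the $L^2$ resolvent bound. We insert it in the inverse Laplace formula along these rays. The constant term contributes $0$, and $\lambda^{1/2}$ contributes $-t^{-3/2}/(2\sqrt\pi)$. Therefore, from $X_{\e,0}$ to $X_{-\e,0}$,
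\begin{equation}\label{eq:K}
e^{tK}=c_*\,t^{-3/2}f\otimes f+O(t^{-2}),\qquad c_*=\frac1{2\sqrt\pi\,a^{3/2}\,W(0)^2}.
\end{equation}
In particular, the norm of $e^{tK}$ between these spaces is at most $C(1+t)^{-3/2}$.

\step{Step 4. Decay on the right.} Let $V=K-K^0=\alpha h(1-T)$. Since $r+\eta\le2$, multiplication by $V$ maps $X_{-\e,0}$ to $X_{-\e,r+\eta}$. We write
\[
t^{3/2}\big(e^{tK}-e^{tK^0}\big)=\int_0^te^{sK^0}\,V\,t^{3/2}e^{(t-s)K}\,ds .
\]
From $X_{\e,0}$ to $X_{-\e,r+\eta}$, the integrand is bounded by $Ce^{-\sigma s}(1+s)^{3/2}$. By \eqref{eq:K} and dominated convergence, the integral tends to $c_*\big(\int_0^\infty e^{sK^0}Vf\,ds\big)\otimes f$. As $Kf=0$, we have $Vf=-K^0f$, so this limit is $c_*f\otimes f$. Undoing the conjugation, and using $X_{\e,\eta}\subset X_{\e,0}$, we obtain \eqref{eq:asym}.
\end{proof}

\subsection{The thresholds and the unstable range}

We prove parts (2) and (3) of Theorem \ref{th:loc}. By symmetry, we may assume that $h\in[h_-,h_+]$. Take $r=0$, which is allowed in Proposition \ref{prop:asym} since $0<\eta<2$. Choose $\e>0$ so small that $2\e\le\min(\eta-\e,\frac12)$ and $\eta+\e\le2$. By \eqref{est:L0} and \eqref{eq:asym}, hypothesis \eqref{hyp} holds with
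\[
l=\eta-\e,\qquad d=2\e,\qquad r=0,\qquad \Lambda=\Lambda_* .
\]
If $h=h_\pm$, then $\Lambda_*=0$ by \eqref{def:Lambda}, and Proposition \ref{prop:stab} gives (2).

Assume that $h_-<h<h_+$, so that $\Lambda_*>0$. In any open interval we can find the support of some $\xi\in\mathcal C_c^\infty$ with $\int\tilde\Phi\,A\xi\ne0$. Otherwise $\tilde\Phi'=T\tilde\Phi$ on this interval, and then on $\R$ by analyticity. This would make $\tilde\Phi$ a nonzero multiple of $\cosh x$, whereas it decays at $+\infty$.

Then $\Pi A\xi\ne0$. By Proposition \ref{prop:asym}, $\|e^{t\cL}A\xi\|_X\le CD_{\Lambda_*}(t)$ for all $t$, and $\|e^{t\cL}A\xi\|_{L^2}\ge D_{\Lambda_*}(t)/C$ for $t$ large. Let $t_j\to+\infty$ and $\xi_j=\xi/\|e^{t_j\cL}A\xi\|_{L^2}$. For $0\le t\le t_j$,
\[
\frac{D_{\Lambda_*}(t)}{D_{\Lambda_*}(t_j)}\le(1+t_j-t)^{3/2}e^{-\Lambda_*(t_j-t)}\le Ce^{-\frac23\Lambda_*(t_j-t)} .
\]
So Proposition \ref{prop:inst} applies. The data are multiples of $\xi$ tending to $0$, which proves (3). Finally, \eqref{eq:speed} is equivalent to $(|h|-h_-)(|h|-h_+)\ge0$, by \eqref{eq:const}. \qed

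\section{Periodic fields. Proof of Theorem \ref{th:periodic}}\label{sec:per}

For part (1), let $b(t)=\int_0^th$, so that $|b|\le h_0\tau$, and take $\psi=\alpha bT$. As in \eqref{eq:psi2},
\[
\cH[\psi]\le\alpha\big(-1+\alpha h_0^2\tau+\kappa\alpha^2h_0^2\tau^2\big),
\]
which is negative for $\tau$ small. We conclude by Lemma \ref{lem:energy} and Corollary \ref{cor:lin}.

We turn to part (2), and use the notation of Section \ref{sec:loc} for the constant field $h_0$. The condition $h_-<h_0<\sqrt{h_-h_+}=2\sqrt\kappa$ gives $\Lambda_*>0$ and $\eta\le|\mu|<1$. Let $Pv(x)=v(-x)$. This operator exchanges $X_{l,r}$ and $X_{r,l}$, and $P\cL_{h_0}P=\cL_{-h_0}$. Hence
\begin{equation}\label{eq:mono}
U(2\tau,0)=(Pe^{\tau\cL})^2 .
\end{equation}
We show that $Pe^{\tau\cL}$ has an eigenvalue of size $\tau^{-3/2}e^{\Lambda_*\tau}$.

\step{Step 1. Nondegeneracy.} The rank one operator $P\Pi$ has the eigenvector $P\Phi$, with eigenvalue $c_*\Theta(\mu)$, where
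\[
\Theta(\mu)=\int_\R e^{-2\mu x}f(x)f(-x)\,dx .
\]
The solution $f$ of \eqref{def:f} is holomorphic in $\mu$ for $\re\mu>0$. Locally uniformly in $\mu$, it is $O(e^{-2x\re\sqrt\mu})$ for $x\ge0$ and $O(1+|x|)$ for $x\le0$. On the half-disc $\{|\mu|<1,\ \re\mu>0\}$ we have $\re\sqrt\mu>\re\mu$, so $\Theta$ is holomorphic there.

If $\mu\in(0,1)$, then $f$ is positive and decreasing near $+\infty$, and convex wherever it is positive. So $f>0$ on $\R$, and $\Theta(\mu)>0$. Thus the zeros of $\Theta$ are isolated. Excluding a discrete set of amplitudes $h_0$, we assume that $\Theta(\mu)\neq0$.

\step{Step 2. Three estimates.} Let $\sigma_0=4\alpha\kappa\eta(1-\eta)>0$. Choose $\e\in(0,\eta)$ such that $(2\eta+\e)^2<4\eta$ and $\alpha\kappa\e^2<\sigma_0/2$. Set
\[
Y=X_{\eta+\e,\eta-\e},\qquad Z=X_{\eta-\e,\eta-\e},\qquad Z_-=\{z\in Z:\ z=0\text{ on }(0,+\infty)\}.
\]
Proposition \ref{prop:asym}, with $r=\eta+\e$ for the first line and $r=\eta-\e$ for the second, gives
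\begin{gather}
\tau^{3/2}e^{-\lambda_*\tau}P\big(e^{\tau\cL}-e^{\tau\cL^0}\big)\longrightarrow P\Pi\quad\text{as operators on }Y,\label{p1}\\
\|Pe^{\tau\cL^0}\|_{Y\to Z}\le Ce^{(\Lambda_*-\sigma_0)\tau}.\label{p2}
\end{gather}
We also claim that
\begin{equation}\label{p3}
\|Pe^{\tau\cL}\|_{Z_-\to Y}\le Ce^{(\Lambda_*+\alpha\kappa\e^2)\tau}.
\end{equation}
Indeed, for a weight $\psi=\psi(x)$ and the constant field $h_0=2\kappa\eta$,
\[
\cH[\psi]=\Lambda_*+\alpha\kappa\big((\psi'+\eta)^2-2\eta(1+T)\big).
\]
Take $\psi'=-(\eta-\e)$ for $x<R$ and $\psi'=\eta+\e$ for $x>R$, where $R$ is so large that $2\eta(1+\tanh R)\ge(2\eta+\e)^2$. Then $\cH[\psi]\le\Lambda_*+\alpha\kappa\e^2$. Lemma \ref{lem:energy} bounds $e^{\tau\cL}$ on $X_{\eta-\e,\eta+\e}$. This space contains $Z_-$ and is mapped onto $Y$ by $P$, whence \eqref{p3}.

\step{Step 3. An unstable Floquet multiplier.} Let $\varrho=e^{-\sigma_0\tau/2}$. On $Y\times Z_-$, define
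\[
\mathcal M_\tau(y,z)=\Big(P\big(e^{\tau\cL}-e^{\tau\cL^0}\big)y+\mathbf 1_{x>0}Pe^{\tau\cL^0}y+\varrho Pe^{\tau\cL}z\ ,\ \ \varrho^{-1}\mathbf 1_{x<0}Pe^{\tau\cL^0}y\Big).
\]
Note that multiplication by $\mathbf 1_{x>0}$ maps $Z$ to $Y$. By construction,
\begin{equation}\label{eq:inter}
\mathcal M_\tau(y,z)=(y',z')\quad\Longrightarrow\quad y'+\varrho z'=Pe^{\tau\cL}(y+\varrho z).
\end{equation}
By \eqref{p1}, \eqref{p2} and \eqref{p3}, the operators $\tau^{3/2}e^{-\lambda_*\tau}\mathcal M_\tau$ converge in norm to $(y,z)\mapsto(P\Pi y,0)$ as $\tau\to+\infty$. The limit has rank one, and $c_*\Theta(\mu)\neq0$ is a simple isolated eigenvalue of it.

By continuity of the Riesz projection, for $\tau$ large $\mathcal M_\tau$ has an eigenvalue
\[
\varpi_\tau=\tau^{-3/2}e^{\lambda_*\tau}\big(c_*\Theta(\mu)+o(1)\big),
\]
with an eigenvector $(y_\tau,z_\tau)$ tending to $(P\Phi,0)$. Then $y_\tau+\varrho z_\tau$ is a nonzero element of $Z\subset L^2$. By \eqref{eq:inter}, it is an eigenvector of $Pe^{\tau\cL}$ for $\varpi_\tau$. As $\Lambda_*>0$, we have $|\varpi_\tau|>1$ for $\tau$ large. By \eqref{eq:mono}, the spectral radius of $U(2\tau,0)$ on $L^2$ is then $e^{2\tau\Lambda_0}$ for some $\Lambda_0>0$.

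\step{Step 4. Nonlinear instability.} Fix such a $\tau$, and let $\Lambda=\frac54\Lambda_0$. By periodicity and the spectral radius formula, \eqref{hyp} holds with $l=r=d=0$. Since $\frac23\Lambda<\Lambda_0$, the locally bounded function $N(t)=e^{-\frac23\Lambda t}\|U(t,0)\|_{L^2\to L^2}$ is unbounded. So there are $t_j\to+\infty$ such that $N\le2N(t_j)$ on $[0,t_j]$.

Choose $v_j$ with $\|U(t_j,0)v_j\|_{L^2}=1$ and $\|v_j\|_{L^2}\le2/\|U(t_j,0)\|$. Then
\[
\|U(t,0)v_j\|_{L^2}\le4e^{-\frac23\Lambda(t_j-t)}\qquad\text{for }0\le t\le t_j .
\]
Proposition \ref{prop:inst}, with $\xi_j=A^{-1}v_j$, shows that the wall is unstable. \qed

\appendix

\section{Toolbox}

Let $\cW_\tau=L^2((0,\tau),H^2)\cap H^1((0,\tau),L^2)\cap\mathcal C([0,\tau],H^1)$, with the sum of the three norms.

\begin{lem}\label{lem:lwp}
For $\zeta_0\in H^1$, equation \eqref{eq:zeta} has a unique maximal solution, which lies in $\cW_\tau$ for every $\tau$ less than its lifespan. It can be continued as long as its $H^1$ norm stays bounded. Moreover:
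\begin{enumerate}
\item if $l,r\ge0$ and $\rho_{l,r}\zeta_0\in H^1$, then $\rho_{l,r}\zeta\in\cW_\tau$ for the same values of $\tau$;
\item given $\tau,M>0$, there are $c,C>0$ with the following property. Suppose that $\|\xi\|_{\cW_\tau}\le M$, that $\xi$ solves \eqref{eq:zeta} up to an error $\mathcal E$, and that
\[
\e:=\|\xi(0)-\zeta_0\|_{H^1}+\|\mathcal E\|_{L^2((0,\tau)\times\R)}\le c .
\]
Then $\zeta$ exists on $[0,\tau]$, and $\|\zeta-\xi\|_{\cW_\tau}\le C\e$.
\end{enumerate}
\end{lem}

\begin{proof}
The equation has the form $\partial_t\zeta-a\partial_{xx}\zeta=\mathcal N(\zeta)$, with $\mathcal N(0)=0$. Here $\mathcal N(\zeta)$ is a polynomial of degree $2$ in $\partial_x\zeta$, whose coefficients are smooth in $\zeta$, uniformly in $(t,x)$. Since $\re a>0$, the Fourier transform shows that for $\tau\le1$ the linear equation maps data in $H^1$ and sources in $L^2_{t,x}$ to $\cW_\tau$, with a uniform bound.

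From $\|\partial_x\zeta\|_{L^\infty}^2\le C\|\partial_x\zeta\|_{L^2}\|\partial_{xx}\zeta\|_{L^2}$ we get $\|\partial_x\zeta\|_{L^4_tL^\infty_x}\le C\|\zeta\|_{\cW_\tau}$. Hence, on the ball of radius $M$ of $\cW_\tau$ and for $\tau\le1$,
\[
\|\mathcal N(\zeta)-\mathcal N(\xi)\|_{L^2_{t,x}}\le C_M\,\tau^{1/4}\|\zeta-\xi\|_{\cW_\tau}.
\]
The contraction principle gives existence, uniqueness and the continuation criterion. Applying the same estimate on finitely many short intervals gives (2).

For (1), write $\mathcal N(\zeta)=c_0\zeta+c_1\partial_x\zeta$ with $c_0,c_1\in L^4_tL^\infty_x$. Conjugating this linear equation by $\rho_{l,r}$ gives a linear equation of the same type. We solve it in $\cW_\tau$ by the same argument, and divide by $\rho_{l,r}$. The result coincides with $\zeta$, by uniqueness for the linear equation.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $l,r\in\R$ and $\rho=\rho_{l,r}$. For $0<t-s\le1$, the propagator $U(t,s)$ is uniformly bounded on $X_{l,r}$, and
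\[
\|U(t,s)(\partial_xF_1+F_0)\|_{X_{l,r}}\le C(t-s)^{-3/4}\big(\|\rho F_0\|_{L^1}+\|\rho F_1\|_{L^1}\big).
\]
\end{lem}

\begin{proof}
The derivatives of $\log\rho$ are bounded. So if $v$ solves \eqref{eq:lin}, then $u=\rho v$ solves
\[
\partial_tu=a\partial_{xx}u+\partial_x(c_1u)+c_0u,\qquad c_0,c_1\in L^\infty_{t,x}.
\]
For $j\in\{0,1\}$, the operator $\partial_x^je^{ta\partial_{xx}}$ has norm at most $Ct^{-j/2}$ on $L^2$, and at most $Ct^{-1/4-j/2}$ from $L^1$ to $L^2$. Both claims follow from Duhamel's formula and the singular Gronwall lemma \cite[Lemma 7.1.1]{Hen}, since $\rho\,\partial_xF_1=\partial_x(\rho F_1)-(\partial_x\log\rho)\,\rho F_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.~Avery and A.~Scheel. Asymptotic stability of critical pulled fronts via resolvent expansions near the essential spectrum. \emph{SIAM J. Math. Anal.}, 53:2206--2242, 2021.

\bibitem{CL} G.~Carbou and S.~Labb\'e. Stability for static walls in ferromagnetic nanowires. \emph{Discrete Contin. Dyn. Syst. Ser. B}, 6:273--290, 2006.

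\bibitem{CF} R.~C\^ote and G.~Ferriere. Asymptotic stability of 2-domain walls for the Landau-Lifshitz-Gilbert equation in a nanowire with Dzyaloshinskii-Moriya interaction. \emph{Int. Math. Res. Not.}, 2024:3551--3600.

\bibitem{CI} R.~C\^ote and R.~Ignat. Asymptotic stability of precessing domain walls for the Landau-Lifshitz-Gilbert equation in a nanowire with Dzyaloshinskii-Moriya interaction. \emph{Comm. Math. Phys.}, 401:2901--2957, 2023. The numbering is that of arXiv:2202.01005.

\bibitem{Dav} E.~B. Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.}, 109:319--333, 1987.

\bibitem{FH} G.~Faye and M.~Holzer. Asymptotic stability of the critical Fisher-KPP front using pointwise estimates. \emph{Z. Angew. Math. Phys.}, 70, 2019. arXiv:1712.06976.

\bibitem{Gal} Th.~Gallay. Local stability of critical fronts in nonlinear parabolic partial differential equations. \emph{Nonlinearity}, 7:741--764, 1994.

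\bibitem{GGRS} Y.~Gou, A.~Goussev, J.~M. Robbins, and V.~Slastikov. Stability of precessing domain walls in ferromagnetic nanowires. \emph{Phys. Rev. B}, 84:104445, 2011.

\bibitem{GRS} A.~Goussev, J.~M. Robbins, and V.~Slastikov. Domain-wall motion in ferromagnetic nanowires driven by arbitrary time-dependent fields: an exact result. \emph{Phys. Rev. Lett.}, 104:147202, 2010.

\bibitem{GRSV} A.~Goussev, J.~M. Robbins, V.~Slastikov, and S.~Vasylkevych. Dynamics of ferromagnetic domain walls under extreme fields. \emph{Phys. Rev. B}, 101:020418, 2020. arXiv:1902.04968.

\bibitem{Hen} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Mathematics 840. Springer, 1981.

\bibitem{IMS} S.~Ibrahim, C.~Melcher, and I.~Shimizu. Asymptotic stability of Bloch wall for dispersive Landau-Lifshitz equation. arXiv:2610.22978, 2026.

\bibitem{Jiz} R.~Jizzini. Optimal stability criterion for a wall in a ferromagnetic wire in a magnetic field. \emph{J. Differential Equations}, 250:3349--3361, 2011.

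\bibitem{LN} M.~Lakshmanan and K.~Nakamura. Landau-Lifshitz equation of ferromagnetism: exact treatment of the Gilbert damping. \emph{Phys. Rev. Lett.}, 53:2497--2499, 1984.

\bibitem{LWZ} Z.~Li, Z.~Wang, and L.~Zhao. Asymptotic stability of domain walls for one dimensional Schr\"odinger map with Dzyaloshinskii-Moriya interaction. arXiv:2610.10458, 2026.

\bibitem{RS} J.~D.~M. Rademacher and L.~Siemer. Domain wall motion in axially symmetric spintronic nanowires. \emph{SIAM J. Appl. Dyn. Syst.}, 20, 2021. arXiv:2012.01343.

\bibitem{Sat} D.~H. Sattinger. On the stability of waves of nonlinear parabolic systems. \emph{Adv. Math.}, 22:312--355, 1976.

\end{thebibliography}

\end{document}
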